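\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\w}{\mathsf{w}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ten}{\texttt{10*}}

\begin{document}

\title[A short proof of Jones's formula]{A short proof of Jones's formula for maximally-clustered hexagon-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones showed that the Kazhdan--Lusztig polynomials $P_{x,w}(q)$ of a
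maximally-clustered hexagon-avoiding permutation $w$ count the
\ten-avoiding masks on a contracted expression according to their defects.
His proof is a reduction to the theorem of Billey and Warrington on
$321$-hexagon-avoiding permutations.  We give a short direct proof that needs
neither that theorem nor the structure theory of maximally clustered elements.
The degree bound comes from inspecting six letters at the end of a shortest
counterexample.  The Billey--Warrington formula is obtained as a special case.
\end{abstract}

\keywords{Kazhdan--Lusztig polynomial, mask, defect, heap, 321-hexagon,
maximally-clustered.}


\maketitle

\section{Introduction}\label{s:intro}

The Kazhdan--Lusztig polynomials \cite{k-l} of the symmetric group record the
local intersection cohomology of Schubert varieties \cite{k-l2}, so one would
like to read their coefficients as the sizes of explicit sets.  Deodhar \cite{d}
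expressed them as generating functions for certain sets of subexpressions, or
masks, of a reduced expression.  In general these sets are produced by a
recursion.  Billey and Warrington \cite{b-w} proved that the set of all masks
works exactly when $w$ is $321$-avoiding and hexagon-avoiding.  Jones \cite{j}
then found an explicit set for every hexagon-avoiding permutation that is
maximally clustered in the sense of Losonczy \cite{losonczy}.

The hard part of such a formula is a degree bound.  Billey and Warrington obtain
it by attaching three ``critical zeros'' to each zero-defect, recording the
coincidences among these in a graph, and proving that a cycle in the graph
forces a hexagon.  Jones reduces his bound to theirs by removing braid clusters
one at a time while following the strings of each defect.  He proves invariance
under the involution of the Hecke algebra by a second induction, based on
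bijections between sets of masks.  Both inductions use structural results from
\cite{losonczy}.

Here we prove Jones's theorem from the definition of the Kazhdan--Lusztig basis
and elementary facts about reduced expressions.  The sum over his masks is a
product of elements $C'_s$ and $C'_{sts}$.  This gives the invariance at once,
and it shows that the degree bound is unaffected by reading the expression
backwards.  A shortest counterexample to the bound can therefore be examined
from either end, and each end yields half of a hexagon.  No critical zeros,
defect graph or bijections are needed, and the $321$-avoiding case is proved
along with the rest.

Products of basis elements indexed by longest elements of parabolic subgroups
have been studied in general by Agrawal and Sotirov \cite{a-s}; see also
\cite{pssw} and the references there.  The type $A$ factorization theorem of
\cite{a-s} assumes avoidance of $[4231]$, $[45312]$, $[34512]$ and $[45123]$, so
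it does not contain Jones's theorem.  Minimal counterexamples to the degree
bound for the set of all masks are the subject of \cite{b-j}.  Other borrowed
ideas are credited where they appear.

The rest of this section fixes notation.  Section~\ref{s:main} states the
theorem and describes contracted expressions, and Section~\ref{s:proof} contains
the proof.

\subsection{Background}

We write $x \in S_n$ as $[x(1) \dots x(n)]$.  Right multiplication by the
generator $s_i$ exchanges the values in positions $i$ and $i+1$, and it lowers
the length $l(x)$ exactly when $x(i) > x(i+1)$.  Words in the generators are
written $\uu, \vv, \w$, and their products $u, v, w$.  An \emph{entry} of a word
is an occurrence of a generator.  A \emph{minimal pair} of $s_i$ consists of two
occurrences of $s_i$ with no other $s_i$ between them.

As we multiply out a word from left to right, each of the values $1, \dots, n$
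traces a \emph{string}, and each entry crosses two strings.  The word is reduced
if and only if no two strings cross twice.  In that case, three strings cross
pairwise if and only if their values form a $[321]$-instance, that is, a
decreasing subsequence of length three in the product.

\subsection{Heaps}

Write $\w \sim \w'$ if the two words are related by commutations
$s_i s_j = s_j s_i$ with $|i-j| \geq 2$.  The \emph{heap} of $\w$ is the partial
order on its entries generated by placing an $s_i$ below each later $s_j$ with
$|i-j| \leq 1$.  The words $\w' \sim \w$ are the linear extensions of the heap
\cite{s}.  In particular, any upper set of the heap can be moved to the end of
the word by commutations.

The \emph{hexagon} is the heap of
$s_5 s_6 s_7 s_3 s_4 s_5 s_6 s_2 s_3 s_4 s_5 s_1 s_2 s_3$:
\begin{equation}\label{e:hexagon}
\begin{array}{ccccccc}
    &     & s_3 &     & s_5 &     &     \\
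    & s_2 &     & s_4 &     & s_6 &     \\
s_1 &     & s_3 &     & s_5 &     & s_7 \\
    & s_2 &     & s_4 &     & s_6 &     \\
    &     & s_3 &     & s_5 &     &
\end{array}
\end{equation}
A permutation is \emph{hexagon-avoiding} if none of its reduced expressions has
a heap that contains \eqref{e:hexagon}, with all subscripts shifted by a
constant, as a convex labeled subposet.

\subsection{Deodhar's criterion}

The Hecke algebra of $S_n$ has a basis $\{T_x\}$ over $\Z[q^{\pm 1/2}]$, and for
a generator $s$ we have
\begin{equation}\label{e:mult}
T_x (1 + T_s) =
\begin{cases}
T_x + T_{xs} & \text{if } l(xs) > l(x), \\
q \, (T_x + T_{xs}) & \text{if } l(xs) < l(x).
\end{cases}
\end{equation}
It has a ring involution sending $q^{1/2}$ to $q^{-1/2}$ and $T_s$ to
$T_s^{-1}$.  By \cite[Theorem 1.1]{k-l}, for each $w$ there is a unique
invariant element
\[ C'_w = q^{-l(w)/2} \sum_{x \leq w} P_{x,w}(q) \, T_x \]
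such that $P_{w,w} = 1$ and $P_{x,w}$ is a polynomial in $q$ of degree at most
$\frac12 (l(w) - l(x) - 1)$ whenever $x < w$ in Bruhat order.  For example, if
$s$ and $t$ are generators that do not commute, then
\[ C'_s = q^{-1/2}(1 + T_s), \qquad
C'_{sts} = C'_s C'_t C'_s - C'_s = q^{-3/2} \sum_{y \in \langle s,t \rangle} T_y . \]

A \emph{mask} $\s$ on a reduced word $\w$ gives each entry a mask-value $0$ or
$1$.  It is \emph{proper} if some mask-value is $0$.  For a prefix $\vv$ of
$\w$, let $\vv^{\s}$ be the product of the entries of $\vv$ that have mask-value
$1$.  The entry $s$ that follows $\vv$ is a \emph{defect} if
$l(\vv^{\s} s) < l(\vv^{\s})$, and $d(\s)$ is the number of defects.  An entry
with mask-value $0$ is a \emph{zero-defect} if it is a defect, and a
\emph{plain-zero} otherwise.  Put
\[ \delta(\s) = \#\{\text{plain-zeros}\} - \#\{\text{zero-defects}\}, \]
and let $\delta(\s|\vv)$ be the same count taken over the prefix $\vv$.  When we
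apply commutations, the entries carry their mask-values with them.  This changes
neither $\w^{\s}$ nor the set of defects.

An entry with mask-value $1$ lowers the length of the running product if it is a
defect and raises it otherwise.  Comparing the contributions of each entry to
the two sides, we get
\begin{equation}\label{e:delta}
l(w) - l(\w^{\s}) - 2 d(\s) = \delta(\s),
\end{equation}
as in \cite[Lemma 2]{b-w}.  A set $\E$ of masks on $\w$ is \emph{bounded} if
$\delta(\s) \geq 1$ for every proper $\s \in \E$.  Define
\[ h(\E) = q^{-l(w)/2} \sum_{\s \in \E} q^{d(\s)} \, T_{\w^{\s}} . \]

\begin{lemma}[Deodhar \cite{d}]\label{l:deodhar}
If $\E$ is bounded and contains $(1, \dots, 1)$, and $h(\E)$ is invariant under
the involution, then $h(\E) = C'_w$.
\end{lemma}
\begin{proof}
The mask $(1, \dots, 1)$ contributes $q^{-l(w)/2} T_w$.  Every other
$\s \in \E$ has $\w^{\s} < w$, and
$d(\s) \leq \frac12 (l(w) - l(\w^{\s}) - 1)$ by \eqref{e:delta}.  So $h(\E)$ has
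the properties that define $C'_w$.
\end{proof}

\subsection{Maximally clustered elements}

We use the definition from \cite{j}, which is based on \cite{losonczy}.

\begin{definition}\label{d:mc}
A \emph{braid cluster} is a word
\begin{equation}\label{e:cluster}
s_p s_{p+1} \cdots s_{r-1} s_r s_{r-1} \cdots s_{p+1} s_p \qquad (p < r),
\end{equation}
and its \emph{central braid} is the factor $s_{r-1} s_r s_{r-1}$.  A reduced
expression for $w$ is \emph{contracted} if it has the form
$a_0 c_1 a_1 \cdots c_M a_M$, where each $c_j$ is a braid cluster of length
$2 n_j + 1$ and $n_1 + \dots + n_M$ is the number of $[321]$-instances in $w$.
A permutation with a contracted expression is \emph{maximally clustered}.
\end{definition}

Losonczy allows other reduced palindromes as clusters.  Each of them represents
a transposition and so can be rewritten as \eqref{e:cluster}, which is the form
assumed in Jones's theorem.  To \emph{flip} the cluster \eqref{e:cluster} is to
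replace it by $s_r \cdots s_{p+1} s_p s_{p+1} \cdots s_r$.  Both words are
reduced expressions for the transposition of $p$ and $r+1$.

\section{Main Result}\label{s:main}

\begin{definition}[\cite{j}]\label{d:ten}
A \emph{\ten-instance} of a mask is a central braid whose first entry has
mask-value $1$ and whose middle entry has mask-value $0$.  We write $\E_{\w}$
for the set of masks on $\w$ with no \ten-instance.
\end{definition}

\begin{theorem}[Jones \cite{j}]\label{t:main}
Suppose that $w \in S_n$ is maximally clustered and hexagon-avoiding, and let
$\w$ be any contracted expression for $w$.  Then $C'_w = h(\E_{\w})$.
Equivalently, for all $x \in S_n$,
\[ P_{x,w}(q) = \sum_{\substack{\s \in \E_{\w} \\ \w^{\s} = x}} q^{d(\s)} . \]
\end{theorem}
\begin{proof}
Lemma~\ref{l:thin} below shows that Propositions~\ref{p:product} and
\ref{p:bounded} apply to $\w$.  By the first, $h(\E_{\w})$ is invariant, and by
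the second, $\E_{\w}$ is bounded.  Since $(1, \dots, 1) \in \E_{\w}$,
Lemma~\ref{l:deodhar} finishes the proof.
\end{proof}

\begin{example}
Let $\w = s_1 s_2 s_3 s_2 s_1$, so that $w = [4231]$.  The masks whose product
is the identity $e$ are $00000$, $10001$, $01010$ and $11011$.  The last two
have a \ten-instance, and the first two give $P_{e,w} = 1 + q$.
\end{example}

We need two facts about contracted expressions.  The first extends the lateral
convexity property of \cite{b-w}.  The second is \cite[Lemma 2.3]{j}, for which
we give a different proof.

\begin{lemma}\label{l:structure}
Let $\w$ be a contracted expression, possibly with some clusters flipped.
\begin{enumerate}
\item[(a)] If a minimal pair of $s_i$ is not contained in one cluster, then both
$s_{i-1}$ and $s_{i+1}$ occur between its entries.
\item[(b)] A generator that occurs in a cluster does not occur outside that
cluster.
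\end{enumerate}
\end{lemma}
\begin{proof}
The cluster $c_j$ exchanges two strings that have $n_j$ strings between them, so
it contains all three crossings of $n_j$ pairwise crossing triples.  Different
clusters give different triples, because $\w$ is reduced.  By the count in
Definition~\ref{d:mc}, there are no other pairwise crossing triples.

(a) Consider a minimal pair of $s_i$ with no $s_{i-1}$ between its entries.  Say
the first entry leaves the string $b$ in position $i$ and the string $a$ in
position $i+1$.  Then $b$ stays in place until the second entry crosses it with
some string $c \neq a$.  To reach position $i+1$, the string $c$ must have
crossed $a$.  Thus $a, b, c$ cross pairwise, and the pair lies in one cluster.
The argument for $s_{i+1}$ is the mirror image.

(b) Let the cluster involve $s_p, \dots, s_r$.  Suppose that one of these
generators occurs after the cluster, and let the first such entry be an $s_i$.
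Write the cluster as in \eqref{e:cluster} if $i < r$, and flipped if $i = r$.
Between the last $s_i$ of the cluster and our entry there is no $s_{i+1}$ in the
first case, and no $s_{i-1}$ in the second.  This contradicts (a).  Entries
before the cluster are treated symmetrically.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We begin by passing to a class of words that is suited to induction.  A minimal
pair of $s_i$ is \emph{surrounded} if each of $s_{i-1}$ and $s_{i+1}$ occurs
before the pair, between its entries, and after it.  The pair of $s_4$ in
\eqref{e:hexagon} is an example.

\begin{definition}\label{d:thin}
A word is \emph{thin} if, for every $i$, each minimal pair of $s_i$ satisfies
the following conditions.
\begin{enumerate}
\item[(T1)] Some $s_{i+1}$ lies between its entries.
\item[(T2)] If no $s_{i-1}$ lies between its entries, then every $s_{i+1}$ in
the word does.
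\item[(T3)] It is not surrounded.
\end{enumerate}
A \emph{central braid} of a thin word is a minimal pair of $s_i$ that encloses
no $s_{i-1}$ and exactly one $s_{i+1}$, together with that $s_{i+1}$.  The set
$\E_{\w}$ is then given by Definition~\ref{d:ten}.
\end{definition}

Commutations and reversal preserve thinness and central braids.  A prefix of a
thin word is thin, and its central braids are central braids of the whole word.
We will use two further observations.

\begin{enumerate}
\item[(R)] \emph{A word satisfying} (T1) \emph{is reduced.}  Indeed, if an $s_i$
moves a string to the right, then by (T1) the next entry to move that string is
an $s_{i+1}$.  So a string that has moved right never moves left, and no two
strings cross twice.
\item[(S)] \emph{In a thin word, if a minimal pair of $s_i$ encloses no
$s_{i-1}$, then there is no third $s_i$.}  Otherwise (T1) would give an
$s_{i+1}$ outside the pair, contrary to (T2).  Consequently, if some two
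occurrences of $s_i$ are separated by an $s_{i-1}$, then any two are.
\end{enumerate}

The next lemma is the only place where hexagon avoidance is used.  The idea of
flipping a cluster to expose a hexagon is taken from \cite[Lemma 3.1]{j}.

\begin{lemma}\label{l:thin}
A contracted expression for a hexagon-avoiding permutation is thin, and
Definitions~\ref{d:mc} and \ref{d:thin} give it the same central braids.
\end{lemma}
\begin{proof}
Everything except (T3) is immediate from Lemma~\ref{l:structure} and
\eqref{e:cluster}.  Suppose that there is a surrounded pair, and shift the
subscripts so that it is a pair of $s_4$.  Call a generator \emph{free} if it
occurs in no cluster.  By Lemma~\ref{l:structure}(b), a generator is free if it
occurs three times, or if two of its occurrences are separated by a free
generator.  Hence $s_3$ and $s_5$ are free, and so is $s_4$.  By
Lemma~\ref{l:structure}(a), the occurrences of $s_j$ and $s_{j+1}$ alternate
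whenever both are free.

Mark the pair and the three entries $s_5$ that interlace it.  Each of the two
gaps between the marked $s_5$ contains an $s_6$.  So $s_6$ is free and each gap
contains exactly one, which we mark.  Between the marked $s_6$ there is an
$s_7$, and only one if $s_7$ is free.  If $s_7$ is not free, then it is the
smallest generator in its cluster.  We then write that cluster with $s_7$ in the
middle, so that there is again only one.  Mark it.  On the other side, mark
three $s_3$, two $s_2$ and one $s_1$ in the same way.  The fourteen marked
entries interlace as in \eqref{e:hexagon}.  To reach a contradiction, it remains
to show that they form a convex set.

Let $z$ be an entry $s_j$ that lies between two marked entries in the heap.  By
alternation, an unmarked $s_4$ lies above all marked entries or below all of
them.  So does an unmarked $s_3$ or $s_5$, since such an $s_4$ separates it from
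the marked ones.  Hence $z$ is marked if $3 \leq j \leq 5$.  For $j \geq 6$ we
use induction on $j$.  There is a saturated chain through $z$ that begins and
ends at marked entries $s_3$ or $s_5$.  It contains an $s_{j-1}$ below $z$ and
another above $z$, and both are marked by induction.  This forces $j \leq 7$ and
shows that $z$ is marked.  The case $j \leq 2$ is symmetric.
\end{proof}

By (T2) and (S), the two generators of a central braid occur nowhere else in a
thin word, so distinct central braids are disjoint.  The outer entries of a
central braid can be commuted next to its middle entry.  Thus, after
commutations, every central braid consists of three consecutive entries.  The
following formula is \cite[Proposition 3.5]{d} when there are no central braids.

\begin{proposition}\label{p:product}
Let $\w$ be a thin word in which every central braid consists of consecutive
entries.  Then $h(\E_{\w})$ is the ordered product of one factor $C'_{sts}$ for
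each central braid $sts$ and one factor $C'_s$ for each remaining entry $s$.  In
particular, it is invariant under the involution.
\end{proposition}
\begin{proof}
Set aside the scalar $q^{-l(w)/2}$ and expand the product from left to right.
By \eqref{e:mult}, a factor $1 + T_s$ extends each mask in both possible ways,
and contributes $q$ exactly when the new entry is a defect.  Now let $T_x$ be a
term that arises just before a central braid $sts = s_i s_{i+1} s_i$.  Neither
$s$ nor $t$ has occurred yet, so $x(i) < x(i+1) < x(i+2)$.  Hence
$l(xy) = l(x) + l(y)$ and $T_x T_y = T_{xy}$ for all
$y \in \langle s,t \rangle$.  The six permitted masks $000$, $001$, $010$,
$011$, $110$, $111$ on the braid therefore create no defect.  Their products are
the six elements of $\langle s,t \rangle$, so together they contribute
$T_x \sum_{y} T_y$.
\end{proof}

\begin{corollary}\label{c:reverse}
Let $\w$ be thin and let $\w^{\mathrm{rev}}$ be its reverse.  Then $\E_{\w}$ is
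bounded if and only if $\E_{\w^{\mathrm{rev}}}$ is bounded.
\end{corollary}
\begin{proof}
After commutations, Proposition~\ref{p:product} applies to both words.  The
linear anti-automorphism $T_x \mapsto T_{x^{-1}}$ fixes $C'_s$ and $C'_{sts}$,
so it sends $h(\E_{\w})$ to $h(\E_{\w^{\mathrm{rev}}})$.  It preserves the
linear form $T_x \mapsto q^{l(x)/2}$, whose value on $h(\E)$ is
$\sum_{\s \in \E} q^{-\delta(\s)/2}$ by \eqref{e:delta}.  So $\delta$ has the
same distribution on the two sets of masks.  Each set is bounded exactly when it
has only one mask with $\delta \leq 0$.
\end{proof}

\begin{proposition}\label{p:bounded}
If $\w$ is thin, then $\E_{\w}$ is bounded.
\end{proposition}
\begin{proof}
Let $\w$ be a shortest counterexample, and fix a proper mask $\s \in \E_{\w}$
with $\delta(\s) \leq 0$.  Shift the subscripts so that the smallest generator
in $\w$ is $s_1$.  We apply commutations to $\w$ freely.  If $\vv$ is a proper
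prefix of $\w$, then $\s$ restricts to a mask in $\E_{\vv}$, and by minimality
\begin{equation}\label{e:min}
\delta(\tau) \geq 0 \text{ for all } \tau \in \E_{\vv},
\text{ with equality only for } \tau = (1, \dots, 1).
\end{equation}
Apply this to the prefix that omits only the last entry.  The mask $\s$ has a
zero on this prefix, since otherwise its only zero would be plain.  So the
prefix has $\delta = 1$, the last entry of $\w$ is a zero-defect, and
$\delta(\s) = 0$.

\smallskip
\emph{Step 1: The generator $s_1$ occurs only once.}

Otherwise (S), (T1) and (T2) let us write $\w = s_1 \uu s_1$, where $\uu$
contains $s_2$ but not $s_1$.  Put $\vv = s_1 \uu$ and $x = \vv^{\s}$.  The last
entry of $\w$ is a defect, so $x(2) < x(1) \leq 2$.  Thus the first $s_1$ has
mask-value $1$, and $x(2) = 1$.  If $\uu$ contains only one $s_2$, then this
forces that $s_2$ to have mask-value $0$, which is a \ten-instance.

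So $s_2$ is repeated, and by (S) and (T2) we may take
$\vv = s_1 s_2 \uu' s_2$, with neither $s_1$ nor $s_2$ in $\uu'$.  Since
$x(2) < x(3)$, the last entry of $\vv$ is either a plain-zero or a defect with
mask-value $1$.  In both cases, changing its mask-value lowers $\delta(\s|\vv)$
from $1$ to $0$.  The new mask still lies in $\E_{\vv}$, so it is
$(1, \dots, 1)$ by \eqref{e:min}.  But then $x = s_1 s_2 u'$ and $x(2) = 3$, a
contradiction.

\smallskip
\emph{Step 2: Suppose that $\w \sim \vv \, s_1 \cdots s_a$ with
$1 \leq a \leq 3$, and let $x = \vv^{\s}$.  Then}
\[ a = 3, \qquad \delta(\s|\vv) = 1, \qquad x(2) > x(3) > x(4), \qquad v(2) < v(3). \]

For $j \leq a$, the word $\vv s_j$ inherits (T1) from $\w$, because no $s_{j+1}$
precedes $s_j$ in the tail $s_1 \cdots s_a$.  So $\vv s_j$ is reduced by (R),
and $v(1) < \dots < v(a+1)$.  If $\s$ had no zero on $\vv$, the tail would
therefore contain no defect, whereas its last entry is one.  Hence
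$\delta(\s|\vv) \geq 1$, and the tail has more zero-defects than plain-zeros.

By Step 1 we have $x(1) = 1$.  The tail carries the string $1$ to the right
until it reaches its first zero, so that zero is plain.  The tail must then
consist of one plain-zero followed by two zero-defects, which gives the claim.

\smallskip
\emph{Step 3: We cannot have $\w \sim \uu \, s_2 s_3 s_4 \, s_1 s_2 s_3$ with
neither $s_1$ nor $s_2$ in $\uu$.}

Suppose that we do, and apply Step 2 with $\vv = \uu \, s_2 s_3 s_4$.  The
permutation $y = \uu^{\s}$ fixes $1$ and $2$.  Since
$x(2) > x(3) > x(4) \geq 2$, the factor $s_2 s_3 s_4$ carries the string $2$ at
least as far as position $4$.  So its mask-values are $110$ or $111$.

If they are $110$, then the $s_4$ is a plain-zero, and $\delta(\s|\uu) = 0$.  By
\eqref{e:min}, $\s$ has no zero on $\uu$.  Thus $x = v s_4$, and
$x(2) = v(2) < v(3) = x(3)$, a contradiction.

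If they are $111$, then $\delta(\s|\uu) = 1$ and
$y = [\,1 \ \, 2 \ \, x(2) \ x(3) \ x(4) \, \dots]$.  Replace $111$ by $000$.
The three entries become one plain-zero and two zero-defects, so we obtain a
proper mask on $\vv$ with $\delta = 0$.  None of these entries is followed in
$\vv$ by a smaller generator, so none is the middle of a central braid of $\vv$.
The new mask therefore lies in $\E_{\vv}$, contrary to \eqref{e:min}.

\smallskip
\emph{Step 4: The word $\w$ has a surrounded pair.}

By Corollary~\ref{c:reverse}, $\w^{\mathrm{rev}}$ is also a shortest
counterexample, so Steps 1--3 apply to it as well.

If no $s_2$ followed the $s_1$, we would have $\w \sim \vv s_1$, contrary to
Step 2.  So an $s_2$ follows the $s_1$, and by reversal another precedes it.  By
(S) there is no third $s_2$.

If no $s_3$ followed the second $s_2$, we would have $\w \sim \vv s_1 s_2$,
again contrary to Step 2.  So an $s_3$ follows the second $s_2$, and by reversal
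another precedes the first.  By (T1) and (S), the entries $s_2$ and $s_3$ of
$\w$ read $s_3 s_2 s_3 s_2 s_3$.

By (T1) and (S) again, each of the two gaps between the entries $s_3$ contains
exactly one $s_4$.  These two entries form a minimal pair, which encloses an
$s_5$ by (T1).  Suppose that no $s_5$ follows the pair.  Then no $s_4$ follows
it either, by (T1).  So the $s_1$, both $s_2$, the last two $s_3$ and the second
$s_4$ of the pair form an upper set of the heap.  Moving them to the end gives
$\w \sim \uu \, s_2 s_3 s_4 \, s_1 s_2 s_3$, contrary to Step 3.  Hence an $s_5$
follows the pair, and by reversal an $s_5$ precedes it.  The pair is surrounded,
which contradicts (T3).
\end{proof}

Theorem~\ref{t:main} is now proved.

\begin{remark}
Proposition~\ref{p:product} shows in addition that $C'_w$ is a product of
factors $C'_s$ and $C'_{sts}$.  If $w$ is $321$-avoiding and hexagon-avoiding,
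then every reduced expression for $w$ is contracted with $M = 0$, and
$\E_{\w}$ consists of all masks.  This is the formula of Billey and Warrington.
Their converse statement is not part of Theorem~\ref{t:main}, and we neither use
it nor reprove it.
\end{remark}

\begin{remark}
A minimal pair corresponds to a bounded region of the string diagram.  In the
$321$-avoiding case, (T3) says that every bounded region touches an unbounded
one.  Robert \cite{robert} uses an analogous condition on
$\mathfrak{sl}_3$-webs, which he calls superficiality, to prove that certain
projective modules are indecomposable.
\end{remark}

\end{document}
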